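# Analogous specific heats of Langevin dynamics: A complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the analogous specific heats $C=-\tau''$ that the increments of a stationary scalar Langevin Dynamics (LD) can have in the limit of a long record. A non-negative measure $C$ occurs if and only if it vanishes below $q=-1$ and obeys the sum rules $\int_{q<0}|q|\,C(dq)=1$ and $\int_{q>0}q\,C(dq)\le 1$. It occurs for a dynamics that mixes like $t^{-\theta}$ if and only if, in addition, the first transition on each side of $q=0$ is of first order and releases at least a fraction $\theta/(1+\theta)$ of the entropy. Every admissible curve, including those with smooth shoulders or infinitely many peaks, is produced by one fixed linear noise amplitude and a suitable smooth drift.

## 1 Introduction

The multifractal description of a price record assigns to its increments a free energy $\tau(q)$ and an analogous specific heat $-\tau''(q)$. For the S&P500 index this curve has a main peak followed by a shoulder [1]. Canessa [2] simulated a linear LD and Richmond's cubic LD [3], and found a similar shoulder in the latter. He ascribed it to the non-linear and additive noise terms and compared it with a phase transition. Such curves have since been reported for other market models [4]; see [5] for a review of multifractal methods in finance.

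Exact results for such sample moments concern mainly short memory. Lévy flights are bifractal [6]. Grahovac, Jia, Leonenko and Taufer [7] found the growth of the partition function, for $q>0$ and growing blocks, of exponentially mixing sequences with a regularly varying tail. Galatolo, Holland, Persson and Zhang [8] obtained almost sure growth exponents for sums of non-integrable observables under superpolynomial decay of correlations. For single increments these laws give one kink of $\tau$ on the positive axis, at the tail index. Examples in [8] show that the law can fail under polynomial decay, and Kwapień *et al.* [9] argue that true multifractality needs long-range correlations.

These works do not say which curves a Langevin equation can generate, or how much memory a given curve requires. Inverse problems of this kind have been solved for general measures [10] and for pressure functions of dynamical systems [11,12]. There the object is built freely, whereas here it must be a typical path of a reversible scalar Markov process.

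Two examples show what is at stake. The curve
$$C=\delta_{-1}+\tfrac16\,\delta_3+\tfrac1{16}\,\mathbf 1_{[3,5]}(q)\,dq$$
has a main peak, a second peak at $q=3$ and a flat shoulder. We shall see that it belongs to an LD that mixes like $t^{-1}$, and to none that mixes with a higher power. The parabolic free energy of log-normal models [13], cut off where the sum rules require, also belongs to a stationary LD. That LD must mix more slowly than every power.

Below we give necessary and sufficient conditions, for all real $q$ and every polynomial mixing rate, with no assumption on the form of the tails. We also solve the white-noise equations of [2]. The cubic one has no shoulder in the limit, while the linear one has a second transition.

## 2 Stationary Langevin Dynamics

Our starting point is
$$\frac{dx}{dt}=h(x)+g(x)\,\eta_t,\qquad \overline{\eta_t\eta_{t'}}=2D\,\delta(t-t'),\tag{1}$$
with centred Gaussian white noise, read in the sense of Stratonovich. Itô's reading only changes $h$. The functions $h$ and $g>0$ are smooth on an open interval $I$. Fix $x_*\in I$ and set
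$$m(x)\propto\frac1{g(x)}\exp\int_{x_*}^x\frac{h}{Dg^2},\qquad s(x)=\int_{x_*}^x\frac{1}{Dg^2m}.$$
We call the LD *stationary* if $\pi(dx)=m(x)dx$ can be normalized to a probability and the scale function $s$ maps $I$ onto $\mathbb R$. This is the condition for positive recurrence. We take $\pi$ normalized and draw $x(0)$ from it.

We use the following standard facts [14,15]. The process is reversible, it is ergodic when sampled at integer times, and $s(x(t))$ is a local martingale. Its semigroup $T_t$ is self-adjoint and positive semidefinite on $L^2(\pi)$, with a continuous symmetric kernel $p_t(x,x')$ relative to $\pi$. Its Dirichlet form is $\mathcal E(F)=\int F'^2/s'\,dx$. By the Cauchy–Schwarz inequality,
$$|F(x)-F(x')|^2\le |s(x)-s(x')|\;\mathcal E(F).\tag{2}$$

Memory is measured by the strong mixing coefficient
$$\Gamma(t)=\sup_{X,X'}\big|\mathbb P(x(0)\in X,\ x(t)\in X')-\pi(X)\pi(X')\big|.$$
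The LD *mixes at rate* $\theta\in(0,\infty]$ if $\Gamma(t)=O(t^{-\theta'})$ for every $\theta'<\theta$.

The non-linear model of [2,3] is
$$h=Jx+bx^2-cx^3,\qquad g=e_0+x,\qquad I=(-e_0,\infty).\tag{3}$$
We assume $c>0$ and $h(-e_0)>0$, as holds for the parameters used in [2]. We also consider the family
$$h=-D(1+\alpha-\gamma)\,x\,(1+x^2)^{\gamma-1},\qquad g=(1+x^2)^{\gamma/2},\qquad I=\mathbb R,\tag{4}$$
with $\alpha>0$ and $0<\gamma\le1$, for which $m\propto(1+x^2)^{-(1+\alpha)/2}$. At $\gamma=1$ it has the law of the linear LD $\dot x=-\lambda_tx+\eta_t$, where $\lambda_t$ is an independent white noise of mean $D\alpha$ and intensity $2D$.

## 3 Multifractality and Limiting Specific Heat

Write $\Delta_t=x(t+1)-x(t)$ and $\Delta=\Delta_0$, and put
$$S_N(q)=\sum_{t=0}^{N-1}|\Delta_t|^q,\qquad \varphi_N(q)=\frac{\ln S_N(q)}{\ln N}.$$
The partition function of [1,2] is $Z(q,N)=S_N(q)/S_N(1)^q$, and its scaling exponent is
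$$\tau_N(q)=-\frac{\ln Z(q,N)}{\ln N}=q\,\varphi_N(1)-\varphi_N(q).\tag{5}$$

We say that the LD *has specific heat* $C$ if, for every real $q$, $\tau_N(q)$ converges in probability to a finite non-random $\tau(q)$, and $C=-\tau''$. Since $\tau$ is concave, $C$ is a non-negative locally finite measure. It determines $\tau$, because $\tau(0)=-1$ and $\tau(1)=0$. The second difference plotted in [2] then converges:
$$2\tau_N(q)-\tau_N(q+1)-\tau_N(q-1)\to\int(1-|q-p|)_+\,C(dp).$$

Where $\tau$ is differentiable, the analogous entropy is
$$\sigma(q)=q\tau'(q)-\tau(q)=1-\int_{p\text{ between }0\text{ and }q}|p|\,C(dp).\tag{6}$$
An atom of $C$ at $q$ is thus a first-order transition, which releases the entropy $|q|\,C(\{q\})$.

Two elementary facts will be used often. The ordering of $\ell^p$ norms gives
$$\varphi_N(q)\le (q/p)\,\varphi_N(p)\qquad\text{if } q/p\ge1.\tag{7}$$
The ergodic theorem gives, almost surely,
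$$\liminf\varphi_N(q)\ge1,\qquad\text{and}\qquad\varphi_N(q)\to1\ \text{ if }\ \mathbb E|\Delta|^q<\infty.\tag{8}$$

## 4 Discussion

Our main result is the following.

**Theorem.** *Let $C$ be a non-negative locally finite measure on $\mathbb R$.*

*(i) $C$ is the specific heat of a stationary LD if and only if*
$$C\big((-\infty,-1)\big)=0,\qquad\int_{[-1,0)}|q|\,C(dq)=1,\qquad\int_{(0,\infty)}q\,C(dq)\le1.\tag{9}$$

*(ii) Let $0<\theta\le\infty$. Then $C$ is the specific heat of a stationary LD mixing at rate $\theta$ if and only if (9) holds and there are $q_-\in(0,1]$ and $q_+\in(0,\infty]$ with*
$$C\big((-q_-,q_+)\big)=0,\qquad q_\pm\,C(\{\pm q_\pm\})\ge\frac{\theta}{1+\theta}.\tag{10}$$
*The fraction equals $1$ when $\theta=\infty$, and the inequality at $q_+$ is omitted when $q_+=\infty$. For any such LD,*
$$q_\pm=\sup\{q\ge0:\ \mathbb E|\Delta|^{\pm q}<\infty\}.\tag{11}$$

*(iii) In (i) and (ii) the LD can be chosen with $g=e_0+x$, for any given $e_0$ and $D>0$, and with $\tau_N\to\tau$ almost surely.*

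In particular, everything to the right of $q_+$ carries entropy at most $1/(1+\theta)$, and this bound is attained.

We first prove three lemmas valid for every stationary LD. We then prove necessity and sufficiency, and finally return to the models (3) and (4). The signs $\lesssim$ and $\asymp$ hide constants that may depend on the LD and on $q$. For an interval $B$, we write $|s(B)|$ for the length of its image under $s$.

### Small increments

For an interval $B\subset I$, let $G_B$ be the event that $x(0)$ and $x(1)$ both lie in $B$. Let $\omega(x)=m(x)p_1(x,x)$.

**Lemma 1.** *(a) For $r>0$ and integers $k\ge1$,*
$$\mathbb P(G_B,|\Delta|\le r)\le3k\,\mathbb P(G_B,|\Delta|\le r/k).$$

*(b) For $r>0$ and $0<\beta<1$,*
$$\mathbb P(G_B,|\Delta|\le r)\le2\int_B\min(1,r\omega)\,d\pi,\qquad \mathbb E\big[|\Delta|^{-\beta};G_B\big]\le\frac{2}{1-\beta}\int_B\omega^\beta d\pi.$$

*(c) Suppose $x$ lies in an interval of length $\delta\le Ag(x)$ on which $m\ge m(x)/A$ and $g\ge g(x)/A$. Then $\omega(x)\le(2A+A^5/D)/\delta$.*

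Part (a) parallels an inequality for independent pairs [16], and (c) is a standard resistance estimate [17].

*Proof.* (a) The form $Q(X,X')=\langle\mathbf 1_X,T_1\mathbf 1_{X'}\rangle$ is positive semidefinite, so $2Q(X,X')\le Q(X,X)+Q(X',X')$. Put $X_i=B\cap[ir,(i+1)r)$. The left side of (a) is at most
$$\sum_{|i-j|\le1}Q(X_i,X_j)\le3\sum_iQ(X_i,X_i).$$
Cut each $X_i$ into $k$ pieces $X_{il}$ of length at most $r/k$. The same inequality gives $Q(X_i,X_i)\le k\sum_lQ(X_{il},X_{il})$, and (a) follows.

(b) Since $p_1(x,x')^2\le p_1(x,x)p_1(x',x')$, the joint density of $x(0),x(1)$ is at most $[m(x)\omega(x)+m(x')\omega(x')]/2$. Pairs in $B\cap\{r\omega\le1\}$ at distance at most $r$ therefore have probability at most $2r\int_{B\cap\{r\omega\le1\}}\omega\,d\pi$. The remaining pairs contribute at most $2\pi(B\cap\{r\omega>1\})$. This is the first bound. Integrating it against $\beta r^{-\beta-1}dr$ gives the second.

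(c) Call the interval $B$, and let $F=T_{1/2}F_0$ with $\|F_0\|_2=1$. Then $\|F\|_2\le1$ and $\mathcal E(F)\le\sup_z ze^{-z}<1/2$. By (2), $F(x)^2\le2F(x')^2+|s(B)|$ for $x'\in B$. Averaging over $x'$ and maximizing over $F_0$ yields
$$p_1(x,x)\le 2/\pi(B)+|s(B)|.$$
Now use $\pi(B)\ge\delta m(x)/A$ and $|s(B)|\le A^3\delta/(Dg(x)^2m(x))$. ∎

### The partition function of an arbitrary LD

Let $B_K=\{|s|\le K\}$ and $G_K=G_{B_K}$. For fixed $q$ define
$$R_K(v)=\mathbb P(G_K,\ |\Delta|^q\ge v),\qquad M_K(q)=\sup\{vR_K(v):\ v>0,\ R_K(v)\ge1/K\}.$$
For large $K$, $M_K(q)$ is positive, finite and non-decreasing in $K$. It is at most $\mathbb E[|\Delta|^q;G_K]$.

The condition $R_K\ge1/K$ discards values too rare to be seen, as in the random energy model and its application to multifractals [18,19]. The event $G_K$ discards regions that the path has had no time to reach. The next lemma shows that these two truncations suffice.

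**Lemma 2.** *For each real $q$, almost surely for all large $N$,*
$$\tfrac18\,N\,M_{N/\ln^3N}(q)\ \le\ S_N(q)\ \le\ N\ln^4\!N\;M_{N\ln^3N}(q).$$

Thus asymptotic upper and lower bounds on $1+\ln M_K(q)/\ln K$ pass to $\varphi_N(q)$.

*Proof.* We treat $N=2^j$. The stated bounds then follow from the monotonicity of $S_N$ and $M_K$.

*Upper bound.* Take $K=Nj^2$. After its first visit to $x_*$, split the path into independent cycles that go from $x_*$ to $\{|s|=1\}$ and back. Because $s(x(t))$ is a local martingale, a cycle reaches $|s|=z\geq1$ with probability $1/z$. By Borel–Cantelli, the $k$-th cycle reaches $k\ln^{3/2}k$ for only finitely many $k$. By the law of large numbers, $O(N)$ cycles begin before time $N$. Hence, for large $j$, the path stays in $B_K$ up to time $N$.

Let $V_t=|\Delta_t|^q\,\mathbf 1\{x(t),x(t+1)\in B_K\}$, and let $v_K$ be the largest $v$ with $R_K(v)\ge1/K$. Then $\mathbb P(V_0>v_K)\le1/K$ and $v_K\le KM_K$, so
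$$\mathbb E\min(V_0,v_K)\le\int_0^{v_K}\min(1,M_K/v)\,dv\le M_K(1+\ln K).$$
A union bound and Markov's inequality give $\sum_{t<N}V_t\le j^2NM_K(1+\ln K)$, except with probability $2/j^2$. These probabilities are summable.

*Lower bound.* Take $K=N/j^2$. Choose $v$ with $p=R_K(v)\ge1/K$ and $vp\ge M_K/2$. Let $\xi_t$ be the time shifts of
$$\xi_0=\mathbf 1\{G_K,\ |\Delta|^q\ge v\}-p\,\mathbf 1_{G_K}/\mathbb P(G_K).$$
We have $\mathbb E\xi_0=0$, $\mathbb E|\xi_0|\le2p$ and $\mathbb E\xi_0^2\le p$. Put $\psi(x)=\mathbb E[\xi_0\,|\,x(0)=x]$. Since $\xi_0$ is symmetric in $x(0)$ and $x(1)$, reversibility gives $\mathbb E\,\xi_0\xi_t=\langle\psi,T_{t-1}\psi\rangle$ for $t\ge1$.

The function $\psi$ has mean zero and vanishes outside $B_K$. Hence (2) gives
$$|\langle\psi,F\rangle|\le p\sqrt{2K\,\mathcal E(F)}.$$
For $F=\int_0^\infty e^{-zt}T_t\psi\,dt$ with $z>0$ we have $\mathcal E(F)\le\langle\psi,F\rangle$, and so $\langle\psi,F\rangle\le2Kp^2$. Letting $z\downarrow0$ shows that $\int_0^\infty\langle\psi,T_t\psi\rangle dt\le2Kp^2$. The integrand is non-negative and decreasing, and starts at $\|\psi\|_2^2\le p$. Therefore
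$$\mathbb E\Big(\sum_{t<N}\xi_t\Big)^2\le N(3p+4Kp^2)\le7NKp^2.$$
By Chebyshev's inequality, $\sum_{t<N}\xi_t\ge-Np/4$ except with the summable probability $112/j^2$.

Apply the ergodic theorem to a fixed $G_{K_0}$ of probability above $3/4$. For large $j$, at least $3N/4$ of the steps then have both ends in $B_K$. It follows that at least $Np/2$ increments satisfy $|\Delta_t|^q\ge v$, and $S_N\ge NM_K/4$. ∎

The third lemma is the weak Poincaré argument of Röckner and Wang [20].

**Lemma 3.** *With $t_K=\int_{B_K}|s|\,d\pi$, we have $\Gamma(2t)\le e^{-2t/t_K}+\pi(I\setminus B_K)$. In particular, suppose that for some $0\le f_*<1$,*
$$t_K\le K^{f_*+o(1)},\qquad\pi(I\setminus B_K)\le K^{f_*-1+o(1)}.\tag{12}$$
*Then the LD mixes at rate $(1-f_*)/f_*$.*

*Proof.* Let $F_t=T_t\mathbf 1_X$, with variance $V(t)$ under $\pi$. By (2),
$$V(t)\le\int\big(F_t-F_t(x_*)\big)^2d\pi\le t_K\,\mathcal E(F_t)+\pi(I\setminus B_K).$$
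Since $V'=-2\mathcal E(F_t)$, Gronwall's inequality gives $V(t)\le e^{-2t/t_K}+\pi(I\setminus B_K)$. By Cauchy–Schwarz, $\Gamma(2t)\le\sup_XV(t)$. For the last claim take $K=t^{1/f}$ with $f>f_*$. This gives $\Gamma(2t)\le t^{-(1-f_*)/f+o(1)}$, and we let $f\downarrow f_*$. ∎

### The conditions are necessary

Suppose the LD has specific heat $C$. In this part, random $o(1)$ terms tend to zero in probability.

By (7), $\tau(q)/q$ is non-decreasing on $q>0$. Hence $\sigma\ge0$ there, and (6) gives the third condition in (9).

By (5),
$$\varphi_N(1)+\varphi_N(-1)\to-\tau(-1).\tag{13}$$
Together with (8) and (5), this shows that each $|\varphi_N(q)|$ is bounded by a constant with probability tending to one. Put $N'=\lceil N\ln^7N\rceil$. Since $S_{N'}\ge S_N$, we have $\varphi_{N'}(\pm1)\ge\varphi_N(\pm1)-o(1)$. By (13), both are equalities up to $o(1)$. Then (5) gives
$$\varphi_{N'}(q)=\varphi_N(q)+o(1)\qquad\text{for every }q.\tag{14}$$

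*Freezing below $q=-1$.* Choose $r$ such that $p=\mathbb P(G_K,|\Delta|\le r)\ge1/K$ and $p/r\ge M_K(-1)/2$. Let $k=\lfloor Kp\rfloor\ge Kp/2$. Lemma 1(a) gives $\mathbb P(G_K,|\Delta|\le r/k)\ge1/(3K)$. So, for every stationary LD and every $q\le-1$,
$$3K\,M_{3K}(q)\ge(k/r)^{|q|}\ge\big(K\,M_K(-1)/4\big)^{|q|}.\tag{15}$$
Take $K=N\ln^3N$ and apply Lemma 2 on both sides. For large $N$,
$$S_{N'}(q)\ge\frac18\left(\frac{S_N(-1)}{4\ln N}\right)^{|q|}.$$
By (14), $\varphi_N(q)\ge|q|\varphi_N(-1)-o(1)$, and (7) is the reverse inequality. Thus $\tau(q)=|q|\tau(-1)$ for $q\le-1$. Both $C$ and $\sigma$ vanish below $-1$, which by (6) completes the proof of (9).

*The first transitions.* Suppose also that the LD mixes at rate $\theta$, and define $q_\pm$ by (11). Fix a sign for which $q_\pm<\infty$, and take $\beta>q_\pm$ and $0<\theta'<\theta$. There are arbitrarily large $r$ with
$$p=\mathbb P(|\Delta|^{\pm1}\ge r)\ge r^{-\beta},$$
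since otherwise all moments of $|\Delta|^{\pm1}$ of positive order below $\beta$ would be finite. For such $r$ put
$$\ell=\lceil r^{\beta/\theta'}\rceil+1,\qquad k=\lceil r^\beta\ln r\rceil,\qquad N=k\ell.$$

Let $\zeta_t=\mathbf 1\{|\Delta_t|^{\pm1}\ge r\}$. Extend the stationary path to negative times, and let $\bar\zeta_t$ be the conditional mean of $\zeta_t$ given the path up to time $t-\ell+1$. The Markov property gives $\mathbb E|\bar\zeta_t-p|\le2\Gamma(\ell-1)$. Along each residue class modulo $\ell$, the variables $\zeta_t-\bar\zeta_t$ are martingale differences of variance at most $p$. Consequently
$$\mathbb E\Big|\frac1N\sum_{t<N}\zeta_t-p\Big|\le\sqrt{p/k}+2\Gamma(\ell-1)=o(p).$$
For $q>0$ we get $S_N(\pm q)\ge Nr^{q-\beta}/2$ with probability tending to one. Along this sequence of $N$, therefore,
$$\varphi_N(\pm q)\ge1+\frac{\theta'}{1+\theta'}\,\frac{q-\beta}{\beta}-o(1).\tag{16}$$

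If $q_\pm$ were zero, a small $\beta$ would contradict the boundedness of $\varphi_N(\pm1)$. So both $q_\pm$ are positive, and $\varphi_N\to1$ on $(-q_-,q_+)$ by (8). Equation (5) at a small $q\neq0$ shows that $\varphi_N(1)$ converges. Hence $\varphi_N$ converges everywhere to a convex $\varphi$ with $\varphi''=C$.

Let $\beta\downarrow q_\pm$ and $\theta'\uparrow\theta$ in (16). The slope of $\varphi$ must jump at $\pm q_\pm$ by at least $\theta/((1+\theta)q_\pm)$. Finally, (9) forces $q_-\le1$. This proves (10) and (11).

### The conditions are sufficient

Let $C$ satisfy (9). Put $\kappa=C([0,\infty))<\infty$ and
$$\varphi(q)=1+\int_{[0,\infty)}(q-p)_+\,C(dp)+\int_{[-1,0)}(p-q)_+\,C(dp).$$
Then $\varphi''=C$, and (9) gives
$$\varphi(q)\ge\max(1,\kappa q),\qquad\varphi(q)=|q|\,\varphi(-1)\ \text{ for }q\le-1.\tag{17}$$
It suffices to build an LD with $\varphi_N\to\varphi$ almost surely.

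As in [11], we work with the supporting lines of the target function. Each line will be represented by a sequence of potential wells. Its slope fixes their widths, and its intercept fixes their weights.

Let $\Lambda$ be the set of pairs $(f,u)$ such that $f+uq$ is tangent to $\varphi$ at a point of differentiability where $\varphi>1$. The intercept $f$ is the entropy (6) at that point. Hence $0\le f\le1$ and $-\varphi(-1)\le u\le\kappa$, and
$$\varphi(q)=\max\Big\{1,\ \sup_\Lambda\,(f+uq)\Big\}.\tag{18}$$
If (10) holds, then $f\le f_*:=1/(1+\theta)$ throughout $\Lambda$.

*The drift.* Choose a dense sequence in $\Lambda$, indexed by $i=0,1,\dots$, with repetitions allowed. Give the integer $n$ the $i$-th pair when $2^i$ is the largest power of two dividing $n$. Each pair then recurs along an arithmetic progression. Let $u_n$ be the slope given to $n$, and let $f_n$ be the point of $[n^{-1/2},1-n^{-1/2}]$ closest to its intercept. Define
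$$y_n=\kappa n+\sqrt n,\qquad\epsilon_n=n^{-1}e^{n(u_n-\kappa)},\qquad\nu_n=e^{-n(1-f_n)}.$$
Note that $\epsilon_n\le1/n$ and $e^{-n+\sqrt n}\le\nu_n\le e^{-\sqrt n}$.

Let $U$ be smooth, with $U(y)=y^2$ for $y\le0$ and $U(\kappa z+\sqrt z)=z$ for $z\ge1$. Let $\chi$ be a smooth even probability density supported in $[-1,1]$, constant on $[0,\frac12]$ and non-increasing on $[0,1]$. With $n_0$ large and $y=\ln(e_0+x)$, set
$$\rho(y)\propto e^{-U(y)}+\sum_{n\ge n_0}\frac{\nu_n}{\epsilon_n}\,\chi\Big(\frac{y-y_n}{\epsilon_n}\Big),$$
$$h(x)=D\,(e_0+x)\,\frac{\rho'(y)}{\rho(y)},\qquad g(x)=e_0+x.\tag{19}$$
The drift is smooth, $\rho$ is the invariant probability density of $y$, and $ds/dy=1/(D\rho)$. We place $x_*$ at $y=0$.

*Estimates.* Let $W_n$ be the well $\{|y-y_n|\le\epsilon_n\}$, and let $H_n$ be the gap between $W_n$ and $W_{n+1}$. The width of $W_n$ in the variable $x$ is $w_n=e^{nu_n+o(n)}$. The length of $H_n$ in the variable $y$ is bounded and is $\gtrsim n^{-1/2}$. Since $|U-n|\le1$ on $W_n\cup H_n$,
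$$\pi(W_n)\asymp\nu_n,\qquad\pi(H_n)\lesssim e^{-n},\qquad|s(H_n)|\gtrsim\frac{e^n}{\sqrt n},\qquad s\lesssim e^n\text{ on }W_n\cup H_n.\tag{20}$$
Also $|s|\asymp e^{y^2}/|y|$ as $y\to-\infty$. So the LD is stationary. By (20), $B_K$ contains $W_n\cup H_n$ when $n\le\ln K-O(1)$, and meets it only when $n\le(1+o(1))\ln K$.

Next we apply Lemma 1(c). In $W_n$, use the interval of $y$-length $\epsilon_n/2$ that starts at the given point and runs towards the centre of the well. In $H_n$, use $H_n$ itself. For $y\le0$, use an interval of $y$-length $1/(1+|y|)$. The result is
$$\omega\lesssim1/w_n\text{ on }W_n,\qquad\omega\lesssim1\text{ on }H_n,\qquad\omega\lesssim(1+|y|)e^{|y|}\text{ for }y\le0.\tag{21}$$
On the remaining compact set $\omega$ is bounded.

Let $F$ be $0$ to the left of $H_n$, $1$ to its right, and linear in $s$ on it. The probability that $x(0)$ and $x(1)$ lie on opposite sides of $H_n$ is at most
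$$\mathbb E\big[F(x(1))-F(x(0))\big]^2=2\langle F,(1-T_1)F\rangle\le2\mathcal E(F)=2/|s(H_n)|.$$
A step with exactly one end in $W_n$ has its other end in an adjacent gap or beyond it. By (20), for $n>n_0$,
$$\mathbb P\big(\text{exactly one of }x(0),x(1)\text{ lies in }W_n\big)\lesssim\sqrt n\,e^{-n}=o(\nu_n).\tag{22}$$

*Lower bound on $\varphi_N$.* By (22), $\mathbb P(G_{W_n})=(1-o(1))\pi(W_n)$. By Lemma 1(b) and (21), $\mathbb P(G_{W_n},|\Delta|\le\delta w_n)\lesssim\delta\,\pi(W_n)$. For a small fixed $\delta$ and large $n$, therefore,
$$\mathbb P\big(G_{W_n},\ \delta w_n\le|\Delta|\le w_n\big)\ge\pi(W_n)/2\ge e^{-n}.$$
If $n\le\ln K$ and $W_n\subset B_K$, it follows for every real $q$ that
$$M_K(q)\gtrsim\nu_nw_n^q=e^{n(f_n+u_nq-1)+o(n)}.$$
Each pair of the dense sequence is carried by such an $n$ with $n=\ln K-O(1)$. Lemma 2, (8) and (18) now give $\liminf\varphi_N(q)\ge\varphi(q)$.

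*Upper bound on $\varphi_N$.* Let $q\ge0$, and sort the steps by the cell $W_n\cup H_n$ that contains their right end. If both ends lie in $W_n$, then $|\Delta|\le w_n$. The other steps of this cell have probability $\lesssim\sqrt n\,e^{-n}$ by (20) and (22), and satisfy $|\Delta|\le e^{y_{n+1}}$. Steps lying to the left of $W_{n_0+1}$ are bounded. Hence, by (17) and (18),
$$M_K(q)\lesssim1+\sum_{n\le(1+o(1))\ln K}\Big(\nu_nw_n^q+e^{n(\kappa q-1)+o(n)}\Big)\le K^{\varphi(q)-1+o(1)}.$$
For $-1<q<0$, Lemma 1(b) and (21) give the same bound without the second term of the sum. Lemma 2 yields $\limsup\varphi_N(q)\le\varphi(q)$ for $q>-1$. For $q\le-1$, let $p\downarrow-1$ in (7) and use (17). Thus $\varphi_N\to\varphi$ almost surely.

*Mixing.* If (10) holds, then $f_n\le f_*+n^{-1/2}$. Summing (20) over the cells gives the two bounds in (12) for the region $y\geq0$. The region $y\le0$ adds $O(\sqrt{\ln K})$ to $t_K$ and $O(1/K)$ to $\pi(I\setminus B_K)$. By Lemma 3 the LD mixes at rate $(1-f_*)/f_*=\theta$. This completes the proof of the Theorem. ∎

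### The linear and non-linear models

**Corollary.** *The following limits hold almost surely.*

*(a) If $g$ has all positive moments under $\pi$, then $\tau_N(q)\to q-1$ for all $q\ge0$. This covers every stationary LD with additive noise, whatever its drift.*

*(b) The cubic model (3) has $C=\delta_{-1}$.*

*(c) Let $d=\alpha+2-2\gamma$. The model (4) has*
$$C=\delta_{-1}+\frac\gamma d\,\delta_{\alpha/\gamma}.$$
*It mixes at rate $\theta=\alpha/(2-2\gamma)$ and gives equality in (10) at $q_+$.*

*Proof.* (a) We use the forward–backward decomposition of Lyons and Zheng [21]. Apply Itô's formula to a smooth $F$ along the path and along its time reversal, and subtract. The drift terms cancel, leaving two local martingales with quadratic variation $2D\int_0^1(gF')^2dt$. The Burkholder–Davis–Gundy and Jensen inequalities give, for $k\ge2$ and with a constant independent of $F$,
$$\mathbb E|F(x(1))-F(x(0))|^k\lesssim\int|gF'|^k\,d\pi.\tag{23}$$
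Take $F(x)=x$ and use (8).

Before treating (b) and (c), we note that
$$\int\omega\,d\pi<\infty\quad\Longrightarrow\quad\varphi_N(q)\to\max(1,|q|)\ \text{ for }q\le0.\tag{24}$$
For $q>-1$ this follows from Lemma 1(b) and (8). For $q\le-1$ the upper bound comes from (7), and the lower bound from (15) and Lemma 2.

(b) At both ends of $I$, the density $m$ decays faster than any power of $g$ or $1/g$. So the LD is stationary and (a) applies. Since $|m'/m|\lesssim g+g^{-2}$, Lemma 1(c) with $\delta=\min(g^2,1/g)$ gives $\omega\lesssim g+g^{-2}$. Hence (24) applies too.

(c) Here $|s|\asymp|x|^d$ for large $|x|$. Lemma 1(c) with $\delta=g/2$ gives $\omega\lesssim1/g$, so (24) applies. Now let $q>0$.

The event $x(0)\in[R,2R]$ has probability $\asymp R^{-\alpha}$. Its part with $|x(1)|>AR$ has probability $\lesssim(AR)^{-\alpha}$. Its part with $|\Delta|\le\delta R^\gamma$ has probability $\lesssim\delta R^{-\alpha}$, by Lemma 1(b) with $B=[R/2,3R]$. Fix $A$ large and $\delta$ small, and take $R$ to be a small multiple of $K^{1/d}$. What is left of the event lies in $G_K$ and has probability $\gtrsim R^{-\alpha}$. This exceeds $1/K$ because $d\ge\alpha$. So $M_K(q)\gtrsim K^{(\gamma q-\alpha)/d}$.

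For the reverse bound choose a smooth $F$ with $0\le F'\le1$, such that $F'=1$ on $R/2\le|x|\le2R$ and $F'=0$ outside $R/4\le|x|\le4R$. On the event $R\le\max(|x(0)|,|x(1)|)\le2R$ we have $|\Delta|\le8|F(x(1))-F(x(0))|$. By Hölder's inequality and (23) with $k\ge\max(2,q)$, this event contributes $\lesssim R^{\gamma q-\alpha}$ to $\mathbb E|\Delta|^q$. Sum over dyadic $R\lesssim K^{1/d}$ and apply Lemma 2 and (8). This gives
$$\varphi_N(q)\to1+(\gamma q-\alpha)_+/d.$$
Finally, (12) holds with $f_*=1-\alpha/d$. This gives the stated rate, and $\theta/(1+\theta)=\alpha/d$ is the entropy released at $q_+=\alpha/\gamma$. ∎

For $\gamma=1$ the atom $\alpha^{-1}\delta_\alpha$ agrees with the short-memory law of [7,8]. For $\gamma<1$ that law overestimates the atom by the factor $d/\alpha$.

The examples of the Introduction can now be checked. The first satisfies (9) and releases the entropy $1/2$ at $q_+=3$, so it is attainable exactly for $\theta\le1$. The second is
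$$C=(1-\lambda^2/2)\,\delta_{-1}+\lambda^2\,\mathbf 1_{[-1,\sqrt2/\lambda]}(q)\,dq,\qquad0<\lambda<\sqrt2,$$
for which $\tau(q)=(q-1)(1-\lambda^2q/2)$ on $[-1,\sqrt2/\lambda]$. It satisfies (9). It has no gap around $q=0$, so it violates (10) for every $\theta>0$.

## 5 Conclusion

The limiting specific heats of stationary scalar LD are exactly the measures satisfying (9), and those compatible with mixing at rate $\theta$ are exactly the ones that also satisfy (10). Reversibility forces the system to freeze at or before $q=-1$. Memory limits the entropy available beyond the first transitions. Within these limits any shape can be obtained by changing only the drift in Richmond's model.

The Corollary revises the interpretation proposed in [2]. A non-linear drift with additive noise leaves no specific heat at positive $q$. The cubic equation leaves only the peak at $q=-1$, so any shoulder it shows is an effect of finite record length. A continuous shoulder that survives at positive $q$ requires both a heavy-tailed noise amplitude and mixing that is no faster than polynomial.

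These results concern the white-noise equation (1), at a fixed lag, as $N\to\infty$. They do not cover lags that grow with $N$, the shape of the curves at finite $N$, or the discrete schemes with bounded random numbers simulated in [2].

## References

[1] E. Canessa, *Multifractality in time series*, arXiv:cond-mat/0004170.

[2] E. Canessa, *Langevin dynamics of financial systems: a second-order analysis*, arXiv:cond-mat/0104412.

[3] P. Richmond, *Power law distributions and dynamic behaviour of stock markets*, Eur. Phys. J. B 20 (2001) 523.

[4] M. Bartolozzi and A. W. Thomas, *Stochastic cellular automata model for stock market dynamics*, arXiv:cond-mat/0311372.

[5] Z.-Q. Jiang, W.-J. Xie, W.-X. Zhou and D. Sornette, *Multifractal analysis of financial markets*, arXiv:1805.04750.

[6] H. Nakao, *Multi-scaling properties of truncated Lévy flights*, Phys. Lett. A 266 (2000) 282.

[7] D. Grahovac, M. Jia, N. N. Leonenko and E. Taufer, *Asymptotic properties of the partition function and applications in tail index inference of heavy-tailed data*, arXiv:1310.0333.

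[8] S. Galatolo, M. Holland, T. Persson and Y. Zhang, *Anomalous time-scaling of extreme events in infinite systems and Birkhoff sums of infinite observables*, arXiv:1810.10742.

[9] J. Kwapień, P. Blasiak, S. Drożdż and P. Oświęcimka, *Genuine multifractality in time series is due to temporal correlations*, arXiv:2211.00728.

[10] J. Barral, *Inverse problems in multifractal analysis*, arXiv:1311.3895.

[11] T. Kucherenko and A. Quas, *Flexibility of the pressure function*, arXiv:2108.00451.

[12] X. Hou, W. Lin and X. Tian, *Complete realization of multifractal entropy spectra and pressure functions*, arXiv:2605.20617.

[13] E. Bacry, J. Delour and J.-F. Muzy, *A multifractal random walk*, arXiv:cond-mat/0005405.

[14] K. Itô and H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.

[15] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

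[16] N. Alon and R. Yuster, *The 123 theorem and its extensions*, J. Combin. Theory A 72 (1995) 322.

[17] T. Kumagai, *Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms*, Publ. RIMS 40 (2004) 793.

[18] B. Derrida, *Random-energy model: an exactly solvable model of disordered systems*, Phys. Rev. B 24 (1981) 2613.

[19] F. Angeletti, M. Mézard, E. Bertin and P. Abry, *Linearization effect in multifractal analysis: insights from the random energy model*, arXiv:1012.3688.

[20] M. Röckner and F.-Y. Wang, *Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups*, J. Funct. Anal. 185 (2001) 564.

[21] T. J. Lyons and W. Zheng, *A crossing estimate for the canonical process on a Dirichlet space and a tightness result*, Astérisque 157–158 (1988) 249.
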